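\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\stat}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{\bf All boundary $K$-matrices and the Lax pair\\
for the open $\Z_n$ Baxter--Belavin spin-chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
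\maketitle

\begin{abstract}
We find all meromorphic solutions of the reflection equation for the
$\Z_n$ Baxter--Belavin $R$-matrix, for every $n$, without assuming
regularity or invertibility. They form exactly two explicit families,
which coincide for $n=2,3$. For the elliptic $R$-matrices built from the
other primitive roots of unity we construct new families of solutions. We
also prove that the boundary conditions of the Lax formulation are
equivalent to the reflection equation, and list the boundary fields for
which they can be solved.
\end{abstract}

\section{Introduction}

The quantum inverse scattering method describes an open spin-chain by an
$R$-matrix in the bulk and a $K$-matrix at each end. The former obeys the
Yang--Baxter equation and the latter the reflection equation of Cherednik
and Sklyanin \cite{che,skl}. For the $XYZ$ chain, whose $R$-matrix is that
of the eight-vertex model \cite{bax}, the $K$-matrices were obtained in
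refs.~\cite{vega,ina,hou}. Ju, Wang, Wu and Xiong \cite{ju} derived them
case by case from the symmetries of the component equations, and gave the
Lax pair of the open chain. Recently Gao, Shu and Zou \cite{gao}
classified the $K$-matrices, including the non-regular and non-invertible
ones, for fourteen families of spin-$\frac12$ chains.

The $n$-state version of the $XYZ$ chain is defined by Belavin's
$R$-matrix \cite{bel}. The invertible $K$-matrices of its rational and
trigonometric limits have been classified \cite{arn,reg}. In the elliptic
case two constructions are known. Komori and Hikami \cite{kom} restricted
a boundary operator to a space of theta functions; see
refs.~\cite{bit,mat} for recent work on their solution. Fan, Hou, Li and
Shi \cite{fan} used the face-vertex correspondence to get a solution with
$n+1$ parameters, for which the Bethe ansatz was carried out in
ref.~\cite{yang}. As far as we know, the set of all elliptic solutions has
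not been determined for any $n\ge3$.

In this paper we determine it for all $n$. We show that the $n^4$
component equations are equivalent to quasi-periodicity, unitarity and one
equation between integers,
\[
\sum_i m_i(n-m_i)=n^2-1,
\]
where the $m_i$ measure how $K(u)$ degenerates. Solving this equation case
by case, we find that the two known constructions, completed by their
degenerate members, give every solution (Theorem 1). This includes the
case where the crossing parameter is a point of finite order. The answer
depends on the root of unity in the $R$-matrix. If $e^{2\pi i/n}$ is
replaced by $e^{2\pi id/n}$ with $1<d<n-1$, there are new solutions, whose
number of parameters is read off from the continued fraction of $n/d$
(Theorem 2).

An open chain can also be treated in the Lax representation
\cite{zhou,guan,ju,lima}. There the $K$-matrices enter through linear
constraints, which are known to follow from the reflection equation. We
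prove the converse for the $\Z_n$ chain (Theorem 3). Hence the Lax method
admits no boundary fields beyond those given by Theorem 1.

Section 2 recalls the $R$-matrix, derives the symmetries of the solutions,
classifies them and lists their boundary terms. Section 3 treats the Lax
pair. Section 4 contains some remarks.

\section{Solutions to the reflection equation for the $\Z_n$ model}

Let $n\ge2$, $\Lambda=\Z+\tau\Z$ with ${\rm Im}\,\tau>0$, and
$E=\C/\Lambda$. We write $\e(x)=e^{2\pi ix}$, and
$\alpha=\alpha_1+\alpha_2\tau$ for $\alpha\in\Lambda$. Let $\theta$ be the
odd Jacobi theta function, with $\theta(u+1)=-\theta(u)$ and
$\theta(u+\tau)=-\e(-u-\tau/2)\theta(u)$. Consider the conditions
\begin{equation}\label{mult}
f(u+1)=f(u),\qquad f(u+\tau)=\e(-z)f(u).
\end{equation}
An entire solution is zero if $z\notin\Lambda$, and is a multiple of
$\e(-z_2u)$ if $z\in\Lambda$. So for $z\notin\Lambda$ the function
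\[
\phi(u,z)=\frac{\theta'(0)\theta(u+z)}{\theta(u)\theta(z)}
\]
is the only solution which is holomorphic outside $\Lambda$ and has a
simple pole of residue $1$ at $u=0$.

Let $1\le d<n$ be prime to $n$, and put $\omega=\e(d/n)$. On the basis
$\varepsilon_j$ $(j\in\Z_n)$ of $\C^n$ define
\[
g\varepsilon_j=\omega^{-j}\varepsilon_j,\qquad
h\varepsilon_j=\varepsilon_{j+1},\qquad
J\varepsilon_j=\varepsilon_{-j},\qquad
I_\alpha=g^{\alpha_1}h^{\alpha_2}.
\]
Then $gI_\alpha^{-1}g^{-1}=\omega^{\alpha_2}I_\alpha^{-1}$ and
$hI_\alpha^{-1}h^{-1}=\omega^{-\alpha_1}I_\alpha^{-1}$. For
$\eta\notin\Lambda$ the $R$-matrix is
\begin{equation}\label{R}
R(u;\eta)=\frac1n\sum_{\alpha\in\Lambda/n\Lambda}
\e\Big(\frac{d\alpha_2u}{n}\Big)\,
\phi\Big(u,\frac{\eta+d\alpha}{n}\Big)\,I_\alpha^{-1}\otimes I_\alpha .
\end{equation}
For $d=1$ this is Belavin's $R$-matrix in the normalization of
ref.~\cite{mat}, and $n=2$ is the eight-vertex case. For the other values
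of $d$ see ref.~\cite{pol}. The poles in $u$ and in $\eta$ are simple and
lie on $\Lambda$. The residue at $u=0$ is the permutation $P$. For
$\gamma\in\Lambda$ one reads off from (\ref{R}) that
\begin{align}
R(u+\gamma;\eta)&=\e(-\gamma_2\eta/n)\,(I_\gamma)_1R(u;\eta)(I_\gamma^{-1})_1,
\label{Ru}\\
R(u;\eta+\gamma)&=\e(-\gamma_2u/n)\,(I_\beta)_1R(u;\eta)(I_\beta^{-1})_2,
\qquad d\beta\equiv\gamma \bmod n\Lambda,\label{Reta}\\
R(u;\eta)&=\frac1\eta+\frac{\theta'(u)}{n\theta(u)}+r(u)+O(\eta).\label{Rcl}
\end{align}
Here $r(u)$ is the sum of the terms $\alpha\ne0$ of (\ref{R}) at $\eta=0$.
It has residue $P-1/n$ at $u=0$, and $r_{21}(u)=-r_{12}(-u)$.

The reflection equation is
\begin{equation}\label{RE}
R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v).
\end{equation}
By a \emph{solution} we mean an $n\times n$ matrix $K(u)\not\equiv0$ which
is meromorphic on $\C$ and satisfies (\ref{RE}). Solutions defined only
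locally give nothing more (see section 4). A solution may be multiplied by
any scalar meromorphic function $f\not\equiv0$.

We define two families. Let $\Psi(u)$ be the $n\times(n+1)$ matrix
\[
\Psi_{jl}(u)=\sum_{\substack{k\equiv-j\ ({\rm mod}\ n)\\
k\equiv l\ ({\rm mod}\ n+1)}}
\e\Big(\frac{k^2\tau}{2n(n+1)}+\frac{ku}{n}\Big),
\qquad j\in\Z_n,\quad l\in\Z_{n+1}.
\]
A matrix of \emph{type I} is
\begin{equation}\label{typeI}
K(u)=B(u)B(-u)^{-1},\qquad B(u)=\Psi(u+\xi)\,C,
\end{equation}
where $\xi\in\C$ and $C$ is any constant $(n+1)\times n$ matrix of rank
$n$. We will see that $\det B\not\equiv0$ always holds.

A matrix of \emph{type II} is a meromorphic $K\not\equiv0$ such that, for
some $\kappa\in\C$,
\begin{equation}\label{typeII}
K(u+1)=gK(u)g,\qquad K(u+\tau)=\e(-\kappa/n)\,hK(u)h,
\end{equation}
and whose only poles are simple poles at the points $\gamma/2$
$(\gamma\in\Lambda)$, with residues $c_\gamma I_\gamma$, $c_\gamma\in\C$.
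Expand $KJ$ in the basis $I_\alpha^{-1}$. Each coefficient is
$\e(d\alpha_2u/n)$ times a function obeying (\ref{mult}) with
$z=(\kappa+d\alpha)/n$. So for $\kappa\notin\Lambda$ the matrices of type
II are
\begin{equation}\label{KH}
K(u)=\sum_{\gamma\in\{0,1,\tau,1+\tau\}}c_\gamma\,
\tr_2\big[R_{12}(u-\gamma/2;\kappa)\,(I_\gamma J)_2\big]\,J ,
\end{equation}
with four arbitrary constants $c_\gamma$, not all zero. For
$\kappa\in\Lambda$ exactly one coefficient is an exponential times an
elliptic function. The residues of that function must add up to zero, and
it contains a free additive constant. The other coefficients are as in
(\ref{KH}).

\stat{Theorem 1.} {\it Let $d=1$, $n\ge2$ and $\eta\notin\Lambda$. Up to a
scalar factor, the solutions of (\ref{RE}) are exactly the matrices of
type I and of type II. In particular, every solution is invertible for
generic $u$ and solves (\ref{RE}) for all $\eta$. For $n=2,3$ the two
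types give the same solutions.}

\medskip
Until the case by case analysis, $d$ is arbitrary. We first show that
every solution has three symmetries.

\head{(A) Independence of the crossing parameter.}
For constant matrices $A,A'$ put
\begin{align*}
\DD&=R_{12}(u-v)A_1R_{21}(u+v)A'_2-A'_2R_{12}(u+v)A_1R_{21}(u-v),\\
\CC&=r_{12}(u-v)A_1A'_2+A_1r_{21}(u+v)A'_2
-A'_2r_{12}(u+v)A_1-A_1A'_2r_{21}(u-v).
\end{align*}
We claim that
\begin{equation}\label{DC}
\DD=(\Phi_u\otimes{\rm id})\,\CC,\qquad
\Phi_u(I_\alpha^{-1})=\e\Big(\frac{\alpha_2\eta}{n}\Big)\,
\phi\Big(\eta,\frac{2u+\alpha}{n}\Big)I_\alpha^{-1},
\end{equation}
where $\Phi_u$ is extended linearly to all matrices. Fix generic $u,v$ and
regard $\DD$ as a function of $\eta$. It is holomorphic outside $\Lambda$.
By (\ref{Rcl}) the double pole at $\eta=0$ cancels, and the residue is
$\CC$. By (\ref{Reta}),
\[
\DD(\eta+\gamma)=\e(-2\gamma_2u/n)\,(I_\beta)_1\DD(\eta)(I_\beta^{-1})_1 .
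\]
Write $\DD=\sum I_\alpha^{-1}\otimes\DD_\alpha$. Then
$\e(-\alpha_2\eta/n)\DD_\alpha$ obeys (\ref{mult}) in the variable $\eta$,
with $z=(2u+\alpha)/n\notin\Lambda$. This proves (\ref{DC}). For each
$\eta\notin\Lambda$ the map $\Phi_u$ is invertible for generic $u$. So
(\ref{RE}) is equivalent to the classical equation $\CC=0$ with $A=K(u)$,
$A'=K(v)$, which does not contain $\eta$.

Let $\mathcal A$ be the vector bundle on $E$ whose sections are the
traceless matrices $X(u)$ with $X(u+\gamma)=I_\gamma X(u)I_\gamma^{-1}$.
By the remark after (\ref{mult}), it has no nonzero holomorphic global
section. For any matrix $Y$, the relation $r_{21}(u)=-r_{12}(-u)$ gives
\begin{equation}\label{CX}
\tr_2(\CC\,Y_2)=X(u)A-AX(-u),\quad
X(u)=\tr_2\big[r_{12}(u-v)(A'Y)_2-r_{12}(u+v)(YA')_2\big].
\end{equation}
For $A'=K(v)$ and generic $v$ we denote this $X$ by $X_{v,Y}$. It is the
unique section of $\mathcal A$ with at most simple poles at $v$ and $-v$
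whose residues there are $(K(v)Y)^\circ$ and $-(YK(v))^\circ$. Here
$^\circ$ denotes the traceless part. Thus (\ref{RE}) is equivalent to
\begin{equation}\label{inter}
X_{v,Y}(u)K(u)=K(u)X_{v,Y}(-u)\qquad\text{for all $Y$ and generic $v$.}
\end{equation}

\head{(B) Quasi-periodicity.}
Put $\tilde K=I_\gamma^{-1}K(v+\gamma)I_\gamma^{-1}$. The residue of
(\ref{inter}) at $u=v+\gamma$ gives $K(v)Y\tilde K=\tilde KYK(v)$ for all
$Y$. This means $K(v)\otimes\tilde K=\tilde K\otimes K(v)$. Hence there
are scalar functions $f_\gamma$ with
\begin{equation}\label{qp}
K(u+\gamma)=f_\gamma(u)\,I_\gamma K(u)I_\gamma .
\end{equation}

\head{(C) Unitarity.}
The residue of (\ref{inter}) at $u=-v$ gives $YK(v)K(-v)=K(-v)K(v)Y$ for
all $Y$. So $K(u)K(-u)$ is a scalar $\rho(u)$. We claim that it is not
zero:
\begin{equation}\label{unit}
K(u)K(-u)=\rho(u)\not\equiv0 .
\end{equation}
Suppose that $\rho\equiv0$, and let $k$ be the generic rank of $K$. The
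generic image of $K(u)$ extends to a holomorphic family of $k$-dimensional
subspaces $S(u)$, $u\in\C$. By (\ref{qp}), $S(u+\gamma)=I_\gamma S(u)$. By
(\ref{inter}), $X_{v,Y}(u)$ preserves $S(u)$. Its trace on $S(u)$ is
therefore an elliptic function with at most simple poles at $\pm v$. The
residue at $v$ is $(1-\frac kn)\tr K(v)Y$, because $K(v)Y$ maps into
$S(v)$. The residue at $-v$ is $\frac kn\tr K(v)Y$, because $K(v)$
vanishes on $S(-v)$. The residues must add up to zero. So $\tr K(v)Y=0$
for all $Y$, and $K\equiv0$. This contradiction proves (\ref{unit}).

\medskip
Next we decide which matrices obeying (\ref{qp}) and (\ref{unit}) are
solutions. For an integer $\ell\equiv d\bmod n$ and $a\in\C$, let
$V_{\ell,a}$ be the bundle of rank $n$ and degree $\ell$ on $E$ whose
sections satisfy
\[
s(u+1)=g\,s(u),\qquad s(u+\tau)=\e\big(-(\ell u+a)/n\big)\,h\,s(u).
\]
These are all the twists of $V_{d,0}$ by line bundles. Their endomorphism
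bundle is $\OO\oplus\mathcal A$, so they are simple, and hence
indecomposable. We use the following standard facts \cite{ati}. An
indecomposable bundle on $E$ of coprime rank and degree is stable. Two
such bundles of the same rank and degree differ by a line bundle. A stable
bundle of degree $\ell$ has $\dim H^0=\ell$ if $\ell>0$, and
$\dim H^0\le1$ if $\ell\le0$.

We call $K$ \emph{normalized} on $V=V_{\ell,a}$ if
\[
(\sigma s)(u)=K(u)s(-u)
\]
is an involution of the space of meromorphic sections of $V$. This means
that $K(u)K(-u)=1$ and that (\ref{typeII}) holds with
$\kappa=2a-\ell\tau$.

Any $K$ obeying (\ref{qp}) and (\ref{unit}) can be normalized by a scalar
factor. First divide $K$ by $\lambda(u)K(u)s(-u)\not\equiv0$, where $s$
and $\lambda$ are suitable meromorphic sections of $V$ and $V^*$. This
gives the right multipliers. Now $\rho$ is an even elliptic function, so
$\rho={\rm const}\prod(\wp(u)-\wp(z_i))^{k_i}$ with $k_i\in\Z$. Hence
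$\rho(u)=f(u)f(-u)$ for the elliptic function
\[
f(u)={\rm const}\cdot\frac{\theta(u+w)}{\theta(u-w)}
\prod_i\Big(\frac{\theta(u-z_i)}{\theta(u)}\Big)^{k_i},
\qquad 2w=\sum_ik_iz_i ,
\]
and we divide $K$ by $f$. If $\Delta$ is a divisor on $E$, we may replace
$V$ by $V(\Delta)$ and keep $\sigma$. When $V(\Delta)$ is written in the
form $V_{\ell',a'}$, this only rescales $K$.

Let $\pi:E\to\PP^1$ be the quotient by $u\mapsto-u$. Locally
$\pi_*\OO_E=\OO\oplus y\OO$ with an odd function $y$, which has a simple
zero at a half-period and is a unit elsewhere. Every meromorphic section
of $V$ splits uniquely as
\begin{equation}\label{split}
s=s_++ys_-,\qquad s_+=\frac{s+\sigma s}{2},\quad s_-=\frac{s-\sigma s}{2y},
\end{equation}
with $s_\pm$ invariant under $\sigma$. So the invariant holomorphic
sections form a bundle $W\subset\pi_*V$ of rank $n$ on $\PP^1$. A section
$s$ lies in $\pi^*W\subset V$ exactly when $s_+$ and $s_-$ are
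holomorphic. If the columns of $B(u)$ are a local basis of $W$, then
$K(u)=B(u)B(-u)^{-1}$. We take this canonical factorization from Rains
\cite{rai}, who used it for symmetric elliptic difference equations.

The quotient $T=V/\pi^*W$ is a torsion sheaf. Its stalk at $x$ is
$\bigoplus_j\OO_x/(u-x)^{e_j}$, where the $(u-x)^{e_j}$ are the elementary
divisors of $B$. For $k\ge1$ put $m_{x,k}=\#\{j:e_j\ge k\}$. We call the
nonzero $m_{x,k}$ the \emph{multiplicities}, and list them as
$m_1,\dots,m_p$. Then $T$ is annihilated by an effective divisor of degree
$p$, and
\begin{equation}\label{length}
D:={\rm length}\,T=\sum_im_i=\deg V-2\deg W,\qquad
\dim\End T=\sum_im_i^2 .
\end{equation}
We will use the following consequence of (\ref{split}).

\medskip\noindent
$(*)$ If the normalized $K$ is holomorphic at a half-period $x$, then
$yV\subset\pi^*W$ near $x$, and $T_x$ is the $(-1)$-eigenspace of $\sigma$
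in the fibre of $V$ at $x$. In particular, if $\sigma$ acts on this fibre
as a scalar, the only possible multiplicity at $x$ is $n$.

\medskip
Finally let $F\subset\pi_*\mathcal A$ be the bundle of holomorphic
sections with $X(u)K(u)=K(u)X(-u)$. It has rank $n^2-1$.

\stat{Lemma.} {\it Let $K$ obey (\ref{qp}) and (\ref{unit}). For any
normalization we have $\sum m_i(n-m_i)\ge n^2-1$. The following are
equivalent: (i) $K$ is a solution; (ii) $\dim H^0(F(1))\ge n^2-1$; (iii)}
\begin{equation}\label{index}
\sum_{i=1}^pm_i(n-m_i)=n^2-1 .
\end{equation}

\head{Proof.} We first compute the Euler characteristic of $F$. Take
stalks at a point $t\in\PP^1$. Let $\mathcal M$ be the space of invariant
meromorphic sections. Then $V_t:=(\pi_*V)_t\subset\mathcal M\oplus
y\mathcal M$ and $V_t\cap\mathcal M=W_t$. The set
$\Gamma=\{s_-:s\in V_t\}$ is a free $\OO_t$-module of rank $n$ containing
$W_t$. The map $s\mapsto s_-$ identifies $T_t:=(\pi_*T)_t$ with
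$\Gamma/W_t$. Since $(ys)_-=s_+$, multiplication by $y$ in $T_t$ sends the
class $[s_-]$ to $[s_+]$. Therefore
\[
V_t=\{s_++ys_-:\ s_\pm\in\Gamma,\ [s_+]=y\cdot[s_-]\}.
\]
The stalk of $F\oplus\OO$ consists of the endomorphisms of $\mathcal M$
which preserve $V_t$. By the last formula, these are the endomorphisms
which preserve $W_t$ and $\Gamma$ and commute with $y$ on $\Gamma/W_t$.
Every endomorphism of $\Gamma/W_t$ lifts to the free module $\Gamma$, and
the lift preserves $W_t$. This gives an exact sequence
\[
0\to\Hom(\Gamma,W_t)\to(F\oplus\OO)_t\to\End_{\OO_E}T_t\to0 .
\]
The first term has colength $n\cdot{\rm length}\,T_t$ in $\End W_t$.
Summing over $t$, we find that $F\oplus\OO$ has colength $nD-\sum m_i^2$
in $W\otimes W^*$. Since $\chi(W\otimes W^*)=n^2$,
\begin{equation}\label{chi}
\chi(F)=n^2-1-\sum_im_i(n-m_i).
\end{equation}

Now write $F=\bigoplus\OO(k_j)$. As $H^0(F)\subset H^0(\mathcal A)=0$, all
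$k_j\le-1$. So $\chi(F)=\sum(k_j+1)\le0$, which is the stated inequality.
Also $\dim H^0(F(1))$ is the number of $j$ with $k_j=-1$. Thus (ii) and
(iii) both say that all $k_j=-1$.

For generic $v$, $H^0(F(1))$ is the space of sections of $\mathcal A$ with
at most simple poles at $\pm v$ which satisfy $X(u)K(u)=K(u)X(-u)$. Write
the residue of such a section at $v$ as $(K(v)Y)^\circ$. Then its residue
at $-v$ is $-(YK(v))^\circ$, so the section is $X_{v,Y}$. The space of all
$X_{v,Y}$ has dimension $n^2-1$. Hence (ii) is equivalent to
(\ref{inter}), and so to (i). \qed

\head{Proof of Theorem 1.}
Let $d=1$ and let $K$ be a solution. We need two facts about $D$.

First, replace $V$ by $V(-x)$. Then $W$ is replaced by the kernel of the
evaluation map from $W$ to the fibre of $V$ at $x$. The image of this map
has dimension $n-m_{x,1}$. By (\ref{length}),
\begin{equation}\label{flip}
D\longrightarrow D+n-2m_{x,1}.
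\end{equation}
Second,
\begin{equation}\label{bound}
D\ge2n-1\qquad\text{if }\ \deg V\equiv1\bmod 2n .
\end{equation}
Indeed, a twist by the pull-back of a divisor on $\PP^1$ does not change
$T$, so we may assume $\deg V=1$. Then
$1=\dim H^0(V)\ge\dim H^0(W)\ge\chi(W)=n+(1-D)/2$.

Among the bundles $V(\Delta)$ choose one with the smallest $D$, and call
it $V$. Let $m=m_{x,1}$ be its largest multiplicity. By (\ref{flip}) and
minimality, $2m\le n$. One of $V$ and $V(-x)$ has degree $1$ modulo $2n$.
In either case (\ref{bound}) gives $D+n-2m\ge2n-1$. Now (\ref{index})
yields
\begin{equation}\label{chain}
n^2-1\ge(n-m)D\ge(n-m)(n-1+2m)=n^2-1+(m-1)(n-2m-1).
\end{equation}
So $(m-1)(n-2m-1)\le0$, and three cases remain.

\head{Case (a): $m=1$.} Here $p=D=n+1$. If $n\ge3$, then (\ref{bound})
forces $\deg V\equiv n+1\bmod2n$. If $n=2$, we can arrange this by passing
to $V(-x)$, which has the same $D$. After a twist, $\deg V=n+1$ and
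$\deg W=0$. So $\dim H^0(W)\ge n$, and $V$ has $n$ linearly independent
invariant global sections. The series for $\Psi$ shows that the columns of
$\Psi(u+\xi)$ are sections of $V_{n+1,a}$ with $a=(n+1)(\xi+\tau/2)$.
Their Fourier supports are disjoint, so they form a basis of the sections.
The invariant sections are thus the columns of some $B(u)=\Psi(u+\xi)C$
with $C$ of rank $n$, and $K(u)B(-u)=B(u)$.

For every such $C$ we have $\det B\not\equiv0$. Otherwise the columns lie
in a subbundle $G$ of rank $k<n$. By stability, a subsheaf of $G$ of rank
$k'>0$ has degree less than $k'(n+1)/n$, hence at most $k'$. So $G$ has a
filtration with stable quotients of slope at most $1$. For each quotient,
$\dim H^0$ is at most the rank. Then $\dim H^0(G)\le k<n$, a
contradiction. Hence $K$ is of type I.

\head{Case (b): $m\ge2$, $n=2m+1$.} Equality holds throughout
(\ref{chain}), so all $m_i=m$. Then (\ref{index}) gives $p=4$.

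\head{Case (c): $m\ge2$, $n=2m$.} Now (\ref{chain}) reads
$4m^2-1\ge mD\ge m(4m-1)$, so $D=4m-1$. Hence
$\sum m_i(m-m_i)=n^2-1-mD=m-1$. Each $m_i<m$ contributes at least $m-1$ to
this sum, so there is exactly one such $m_i$. The multiplicities are
therefore $m,m,m,m-1$, and again $p=4$.

\medskip
We show that $K$ is proportional to a matrix of type II whenever $p\le4$.
This covers cases (b) and (c). It also covers $n=2,3$, where only case (a)
occurs. Let $x_1+\dots+x_4$ be a divisor which annihilates $T$, and put
\begin{equation}\label{Theta}
\Theta(u)=\prod_{i=1}^4\theta(u+x_i).
\end{equation}
If $B$ is a local basis of $W$, then $\Theta(u)B(-u)^{-1}$ is holomorphic.
So $\Theta(u)K(u)$ is entire. Near $u=\gamma/2$ we have
$B(\gamma-u)=c(u)I_\gamma B(-u)$ with a holomorphic scalar $c(u)$. Hence
\[
\Theta(u)\big(K(u)-c(u)I_\gamma\big)
=\big(B(u)-B(\gamma-u)\big)\,\Theta(u)B(-u)^{-1},
\]
and the right side vanishes at $u=\gamma/2$. The function
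$\Theta(u)/\theta(2u)$ has period $1$ and a constant multiplier under
$u\mapsto u+\tau$. Thus $\Theta(u)K(u)/\theta(2u)$ is of type II.

\medskip
It remains to prove that all matrices of the two types are solutions. A
matrix of type I is normalized on $V_{n+1,a}$, and the columns of $B$ give
an inclusion $\OO^n\subset W$. So $D\le n+1$ and
\begin{equation}\label{suffI}
\sum m_i(n-m_i)\le(n-1)D\le n^2-1 .
\end{equation}
By the Lemma, equality holds and $K$ is a solution.

Now let $K$ be of type II. This part of the proof works for every $d$. The
product $K(u)K(-u)$ is a meromorphic section of $\OO\oplus\mathcal A$. At
$u=\gamma/2+z$ it is a nonzero constant times $G(z)G(-z)$, where
$G(z)=K(\gamma/2+z)I_\gamma^{-1}=c_\gamma/z+O(1)$. The polar part of
$G(z)G(-z)$ is the scalar $-c_\gamma^2/z^2$. So the traceless part of
$K(u)K(-u)$ is holomorphic, hence zero, and $K(u)K(-u)=\rho(u)$. If some
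$c_\gamma\ne0$, then $\rho\not\equiv0$. If all $c_\gamma=0$, then $K$ is
an exponential times some $I_\alpha^{-1}J$, and again $\rho\not\equiv0$.

The function $\rho\,\wp'^2$ is a polynomial in $\wp$ of degree at most
$4$. Since $\wp'(u)$ is proportional to $\theta(2u)/\theta(u)^4$, we get
$\rho(u)\theta(2u)^2={\rm const}\cdot\Theta(u)\Theta(-u)$, with $\Theta$
as in (\ref{Theta}) for some divisor $Z=x_1+\dots+x_4$. A half-period
$\gamma/2$ lies in $Z$ exactly when $c_\gamma=0$. A constant multiple of
$\theta(2u)K(u)/\Theta(u)$ is normalized on some $V_{d,a}$.

Let $s$ be a local section of $\pi_*V$ which vanishes on $Z$. Then
$\sigma s$ is holomorphic. At a half-period in $Z$, both $s$ and
$\sigma s$ vanish. By (\ref{split}), $Z$ therefore annihilates $T$, except
possibly at the half-periods outside $Z$. At those points $\sigma$ acts on
the fibre as a scalar, so by $(*)$ they contribute nothing to
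$\sum m_i(n-m_i)$. This sum thus has at most four nonzero terms, and it is
at most $n^2$. Modulo $2$ it equals $(n-1)D\equiv(n-1)d\equiv n-1$, so it
differs from $n^2$. By the Lemma, $K$ is a solution. \qed

The solution of ref.~\cite{fan}, in the form (2.13) of ref.~\cite{yang},
is of type I. The columns of its matrix $B(u)$ are the intertwining
vectors multiplied by theta functions. Formula (\ref{typeI}) also covers
the limits in which these vectors coincide. Formula (\ref{KH}) is the
solution of ref.~\cite{kom}; compare ref.~\cite{mat}. The new content of
Theorem 1 is that there are no other solutions. For $n=2$ the parameter
$\kappa$ enters only through a scalar factor $\theta(u+\kappa/2)$, and we
recover the known $XYZ$ answer \cite{ina,hou,ju},
\begin{equation}\label{n2}
K(u)=\sum_{\gamma\in\{0,1,\tau,1+\tau\}}
\nu_\gamma\,\frac{\e(\gamma_2u/2)}{\theta(u-\gamma/2)}\,I_\gamma,
\qquad \nu_\gamma\in\C.
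\end{equation}

We turn to the boundary terms, still with $d=1$. A solution with $K(0)=1$
is called \emph{regular}. It contributes the term $b=\frac12K'(0)$ to the
Hamiltonian \cite{skl}. Let $\BB$ be the set of all these $b$. Up to an
arbitrary additive scalar, $\BB$ consists of the matrices
\begin{align}
b&=\Psi'(\xi)C\,\big(\Psi(\xi)C\big)^{-1},
&&\det\Psi(\xi)C\ne0 &&\text{(type I)},\label{bI}\\
b&=\frac{1}{2c_0}\lim_{u\to0}\Big(K(u)-\frac{c_0}{u}\Big),
&&c_0\ne0 &&\text{(type II)}.\label{bII}
\end{align}
To see that nothing is missing, note that a regular solution, once
normalized, has $K(0)=\pm1$. By $(*)$ its only possible multiplicity at
$0$ is $n$. For type I, equality in (\ref{suffI}) shows that all $m_i=1$
and that $T$ is the cokernel of $B$. So $\det B(0)\ne0$. For type II with
$c_0=0$ we have $0\in Z$, so at most three terms of (\ref{index}) are
nonzero. This is possible only for $n=2$, where type I already gives all
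solutions.

For $n=2$, formula (\ref{n2}) shows that every matrix lies in $\BB$. For
$n\ge3$, the traceless matrices in $\BB$ depend on at most $n+1$
parameters, out of $n^2-1$.

\medskip
We end this section with the other values of $d$. Call $x\in E$ a
\emph{singular point} of $K$ if no scalar multiple of $K$ is holomorphic
and invertible at $x$. For type II, the matrix $\theta(2u)K(u)$ is entire
and is invertible away from $\pm x_1,\dots,\pm x_4$. So it has at most
eight singular points.

\stat{Theorem 2.} {\it Let $n/d=q_1+1/(q_2+\cdots+1/q_s)$ be the continued
fraction of $n/d$, and put $p=1+q_1+\dots+q_s$. For any $2p$ distinct
points $\pm x_1,\dots,\pm x_p$ of $E$ there is a regular solution of
(\ref{RE}) whose singular points are exactly these. If $1<d<n-1$, then
$p\ge5$, and these solutions are not of type II.}

\head{Proof.} For positive integers $k,l$, define a $(k,l)$-\emph{frame}
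to be a space $U=\bigoplus U_i$ of dimension $k+l$, with all $U_i\ne0$,
together with a subspace $S$ of dimension $l$, such that
\begin{itemize}
\item[(1)] $S\cap U_i=0$, and $S$ projects onto each $U_i$;
\item[(2)] $\sum(\dim U_i)^2=kl+1$;
\item[(3)] an endomorphism of $U$ preserving $S$ and all $U_i$ is a scalar.
\end{itemize}
The diagonal in $\C\oplus\C$ is a $(1,1)$-frame. From a $(k,l)$-frame we
get an $(l,k)$-frame by taking $S^\perp\subset\bigoplus U_i^*$. We get a
$(k+l,l)$-frame by adding a copy of $S$ as a new summand and embedding $S$
diagonally in $U\oplus S$. These operations are forms of the castling
transform \cite{sato}. Euclid's algorithm leads from $(n,d)$ to $(1,1)$ in
$q_1+\dots+q_s-1$ subtractions. Running it backwards gives an
$(n,d)$-frame with $p$ summands.

Regard the $U_i$ as subspaces of $U/S=\C^n$, and put $m_i=\dim U_i$. Then
$0<m_i\le d<n$, and (2) gives $\sum m_i(n-m_i)=n^2-1$. An endomorphism of
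$\C^n$ preserving all $U_i$ lifts to $\bigoplus U_i$ and preserves $S$. So
it is a scalar, by (3). Put
$\mathfrak n_i=\{Y:{\rm im}\,Y\subset U_i\subset\ker Y\}$. This space has
dimension $m_i(n-m_i)$, and it is the orthogonal complement of the
stabilizer of $U_i$ for the trace form. So the $\mathfrak n_i$ span the
traceless matrices. Their sum is direct by a count of dimensions.

Let $V'$ be the bundle of $\C^n$-valued functions on $E$ which are allowed
a simple pole at each $x_i$, with residue in $U_i$. It has degree $n+d$.
An endomorphism of $V'$ is an elliptic matrix with at most simple poles at
the $x_i$ and residues in $\mathfrak n_i$. The residues add up to zero, so
they all vanish. The endomorphism is then constant and preserves all
$U_i$, so it is a scalar. Hence $V'$ is indecomposable, and
$V'\cong V_{n+d,a}$ for some $a$.

Let the columns of $B(u)$ be the images of the constant sections
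$\varepsilon_j$ under this isomorphism, and put $K(u)=B(u)B(-u)^{-1}$. On
$V'$ the involution is $s(u)\mapsto s(-u)$. An even section has no pole at
$-x_i$, hence none at $x_i$. So $W=\OO^n$ and the multiplicities are the
$m_i$. By the Lemma, $K$ is a solution. The matrix $B$ is invertible away
from the $x_i$. At $x_i$ it has $m_i$ elementary divisors $u-x_i$, and the
other $n-m_i$ are $1$. So $K(0)=1$ and the singular points are the
$\pm x_i$. Finally, $p\le4$ only for $n/d=2,\,3,\,3/2$. \qed

The first new case is $n=5$, $d=2$. It has multiplicities $2,2,1,1,1$ and
five free parameters.

We can now see that both types are needed in Theorem 1 when $n\ge4$.
Theorem 2 with $d=1$ gives solutions with $2n+2>8$ singular points, which
are not of type II. On the other hand, $K=J$ is of type II and has no
singular point. Suppose that a matrix of type I has no singular point.
Locally it is a scalar times a holomorphic invertible matrix. A zero or
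pole of the scalar would produce a multiplicity $n$, whereas all $m_i=1$.
So the matrix is holomorphic, and (\ref{split}) and $(*)$ give
$n+1=p\le4$.

\section{The Lax pair for the open $\Z_n$ spin-chain}

In this section $d=1$. The matrix $\mathbf R(u)=R(u;\eta)/\phi(u,\eta)$
satisfies \cite{bel,ric}
\begin{gather}
\mathbf R_{12}(u)\mathbf R_{13}(u+v)\mathbf R_{23}(v)
=\mathbf R_{23}(v)\mathbf R_{13}(u+v)\mathbf R_{12}(u),\label{YBE}\\
\mathbf R(0)=P,\qquad \mathbf R_{12}(u)\mathbf R_{21}(-u)=1 .\nonumber
\end{gather}
Consider a chain of $N\ge2$ sites with arbitrary boundary fields $b^\pm$,
\begin{equation}\label{H}
H=\sum_{j=1}^{N-1}H_{j,j+1}+b^-_1+b^+_N,\qquad
H_{j,j+1}=P_{j,j+1}\mathbf R'_{j,j+1}(0).
\end{equation}
For $n=2$ this is the open $XYZ$ chain of ref.~\cite{ju}. Operators evolve
by $\frac{d}{dt}O=i[H,O]$.

We first recall how the Lax pair follows from (\ref{YBE}); see
ref.~\cite{lima}. Put $L_j(u)=\mathbf R_{0j}(u)$, where $0$ labels the
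auxiliary space. The derivative of (\ref{YBE}) at $v=0$ is
\[
[H_{j,j+1},L_{j+1}L_j]=L_{j+1}L_j'-L_{j+1}'L_j .
\]
So the two expressions
\[
M_{j+1}=i\big([H_{j,j+1},L_j]-L_j'\big)L_j^{-1}
=-iL_{j+1}^{-1}\big([H_{j,j+1},L_{j+1}]+L_{j+1}'\big)
\]
agree. At the ends of the chain put
\begin{equation}\label{Q}
Q_1=-iL_1^{-1}\big([b^-_1,L_1]+L_1'\big),\qquad
Q_N=i\big([b^+_N,L_N]-L_N'\big)L_N^{-1}.
\end{equation}
Substitution gives the Lax equations
\begin{align*}
\tfrac{d}{dt}L_j&=M_{j+1}L_j-L_jM_j\qquad(j=2,\dots,N-1),\\
\tfrac{d}{dt}L_1&=M_2L_1-L_1Q_1,\qquad
\tfrac{d}{dt}L_N=Q_NL_N-L_NM_N .
\end{align*}
Given $L_j$ and $M_j$, the last two equations determine $Q_1$ and $Q_N$.

These equations hold for all $b^\pm$, so by themselves they put no
condition on the boundary. The condition appears when one asks for
conserved quantities. The monodromy matrix $\TT=L_N\cdots L_1$ obeys
$\frac{d}{dt}\TT=Q_N\TT-\TT Q_1$. Therefore the transfer matrix
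$\tr_0K^+(u)\TT(u)K^-(u)\TT(-u)^{-1}$ is conserved if the numerical
matrices $K^\pm$ satisfy the constraints \cite{zhou,guan}
\begin{gather}
Q_1(u)K^-(u)=K^-(u)Q_1(-u),\label{left}\\
\tr_0K^+(u)\big[Q_N(u)\hat A-\hat AQ_N(-u)\big]=0,\qquad
\hat A=L_N(u)A_0L_N(-u)^{-1},\label{right}
\end{gather}
the second one for every $n\times n$ matrix $A$.

\stat{Theorem 3.} {\it Equation (\ref{left}) has a meromorphic solution
$K^-\not\equiv0$ if and only if $b^-\in\BB$. Equation (\ref{right}) has a
meromorphic solution $K^+\not\equiv0$ if and only if $-b^+\in\BB$. These
solutions are unique up to scalar factors, and are given by
\[
K^-(u)=K_{b^-}(u),\qquad K^+(u)=(\Phi_u^*)^{-1}K_{-b^+}(-u).
\]
Here $K_b$ is a regular solution of (\ref{RE}) with $K_b'(0)=2b$, and
$\Phi_u^*$ is the transpose of $\Phi_u$ for the trace form.}

\head{Proof.} Consider one site. Write $L=L(u)$ and
$\bar L=L(-u)^{-1}$, let $A$ act on the auxiliary space and $b$ on the
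site, and put
\[
\EE_b(A)=-[b,LA\bar L]-L'A\bar L+LA\bar L' .
\]
Using $\bar L'=\bar L\,L'(-u)\bar L$, we get from (\ref{Q})
\begin{equation}\label{QE}
L\big(Q_1(u)A-AQ_1(-u)\big)\bar L=i\,\EE_{b^-}(A),\qquad
Q_N(u)\hat A-\hat AQ_N(-u)=i\,\EE_{-b^+}(A).
\end{equation}
Now take $A'=1+2vb$ in (\ref{DC}), with the auxiliary space as the first
factor and the site as the second. Then $\DD$ vanishes at $v=0$, and
$\partial_v\DD|_{v=0}=2\phi(u,\eta)^2\EE_b(A)$. Differentiating (\ref{DC})
and (\ref{CX}) at $v=0$ gives
\begin{gather}
\phi(u,\eta)^2\tr_2\big(\EE_b(A)Y_2\big)
=\Phi_u\big(X_Y(u)A-AX_Y(-u)\big),\label{EX}\\
X_Y(u)=\tr_2\big(-r_{12}'(u)Y_2+r_{12}(u)[b,Y]_2\big).\nonumber
\end{gather}
By (\ref{QE}) and (\ref{EX}), each of the two constraints is equivalent to
\begin{equation}\label{lin}
X_Y(u)K(u)=K(u)X_Y(-u)\qquad\text{for all }Y.
\end{equation}
For (\ref{left}) we take $b=b^-$ and $K=K^-$. For (\ref{right}) we take
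$b=-b^+$ and $K(-u)=\Phi_u^*K^+(u)$.

If $b\in\BB$, the derivative at $v=0$ of the equation $\CC=0$ for $K_b$
shows that $K_b$ solves (\ref{lin}).

Conversely, let $K\not\equiv0$ solve (\ref{lin}). For traceless $Y$, the
matrix $X_Y$ is a section of $\mathcal A$ whose only pole is at $u=0$, and
\[
X_Y(u)=\frac{Y}{u^2}+\frac{[b,Y]}{u}+O(1).
\]
So the map $\mathcal L(u):Y\mapsto X_Y(u)$ is invertible on traceless
matrices for generic $u$. By (\ref{lin}), the kernel of $K(u)$ is then
invariant under all traceless matrices. Hence $K(u)$ is invertible for
generic $u$, and
\begin{equation}\label{Ad}
\Ad K(u)=\mathcal L(u)\mathcal L(-u)^{-1}=1+2u\ad b+O(u^2).
\end{equation}
This determines $K$ up to a scalar factor, and it implies (\ref{unit}).
Since $\mathcal L(u+\gamma)=\Ad I_\gamma\circ\mathcal L(u)$, it also
implies (\ref{qp}). So the Lemma applies to $K$. Twice the origin is a
fibre of $\pi$, so the $X_Y$ give $n^2-1$ linearly independent sections of
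$F(1)$. Therefore $K$ solves (\ref{RE}). Finally, (\ref{Ad}) shows that
$nK/\tr K=1+2ub^\circ+O(u^2)$. Multiplying by an exponential, we get a
regular solution with derivative $2b$ at $0$. So $b\in\BB$. \qed

For $n=2$ the constraints can thus be solved for all boundary fields, in
agreement with refs.~\cite{ina,ju}. For $n\ge3$ they have no nonzero
solution for a generic boundary field, and (\ref{bI}), (\ref{bII}) list
all the exceptions.

\section{Remarks and discussions}

We took $K$ to be meromorphic on $\C$. This is no restriction. Let
$K\not\equiv0$ be meromorphic on a disc and satisfy (\ref{RE}) there.
Write $\CC(A,A')$ for the expression $\CC$ of section 2. Let $\mathcal N$
be the space of matrices $A(u)$, meromorphic on $\C$, with
$\CC(A(u),K(v))=0$ for all $v$ in the disc. Let $\mathcal N'$ be the space
of matrices $A'(v)$, meromorphic on $\C$, with $\CC(A(u),A'(v))=0$ for all
$A\in\mathcal N$. Each space is defined by linear equations over the field
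of meromorphic functions on $\C$, and $K$ solves both systems on the disc.
So both spaces are nonzero, and $K$ is a combination of elements of
$\mathcal N$ with coefficients meromorphic on the disc. The residue at
$u=v$ shows, as in (B), that every element of $\mathcal N$ is proportional
to every element of $\mathcal N'$. Thus $\mathcal N=\mathcal N'$ is
spanned by one global solution, and $K$ is a scalar multiple of it.

Besides the factorization of ref.~\cite{rai}, our argument builds on three
earlier ideas. Treating $\eta$ as a second spectral variable is familiar
from the associative Yang--Baxter equation \cite{pol}. The description of
$r(u)$ by a bundle of Lie algebras without cohomology is due to Cherednik
\cite{che2}. The link between the classical reflection equation and the
fixed subalgebra of an involution is developed in ref.~\cite{sch}. What we
add is the reduction to the equation (\ref{index}) and the bound
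(\ref{bound}) which solves it.

Some questions remain open. For $1<d<n-1$ the Lemma is still a necessary
and sufficient test, but we have not determined which solutions of
(\ref{index}) occur, and we do not claim that Theorem 2 and type II give
all $K$-matrices. We have also not considered the twisted reflection
equation, or $K$-matrices with operator entries. It would be interesting
to find a Bethe ansatz for the boundaries of Theorem 2.

\end{document}
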